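\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}
\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\d{\mathrm d}\def\osc{\mathrm{osc}}\def\diam{\mathrm{diam}\,}
\def\M{\mathscr M}\def\F{\mathscr F}\def\LL{\mathscr L}

\title{\bf Long Time Bounds and Runaway Solutions for Non-Potential Burgers Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We show that the time-uniform bounds known for potential solutions of the forced generalized Burgers equation fail without the potential assumption. On the three-dimensional torus, for strongly convex Hamiltonians arbitrarily close to the quadratic one, a steady force drives the solution starting from rest to infinity at linear speed. On the other hand, the oscillation of every solution is eventually bounded if the Grashof number is below an absolute constant, or if the derivative of the flux vanishes at infinity.
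\end{abstract}

\section{Introduction}

The forced Burgers equation is a basic model of turbulence, see the survey \cite{BK}. Its long time behaviour is well understood in one dimension and in the potential case, where the velocity and the force are gradients. This theory goes back to Sinai \cite{Si} and was developed in \cite{JKM,KS,GIKP,DS}, among many other works. For the generalized equation with a strongly convex Hamiltonian and a white potential force, Boritchev \cite{Bo} obtained in every dimension estimates which are uniform in time and in the initial value, together with a unique stationary measure. The gradient assumption is essential for these estimates, since they are derived from the Hamilton-Jacobi equation for the potential.

Without this assumption one has neither a Hamilton-Jacobi equation nor an energy inequality. Global solutions still exist by the maximum principle, as observed by Kiselev and Ladyzhenskaya \cite{KL}. See \cite{BGN,PR,BDZZ} for rough data and random forces, and \cite{Bi} for the dependence on the viscosity. However, the maximum principle gives bounds which grow with time, and Brze\'zniak, Goldys and Neklyudov \cite{BGN} describe the non-potential theory as largely unexplored. As far as we know, it has remained open whether the time-uniform bounds of the potential theory survive.

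In this paper we answer this question for the generalized equation. Let $\T^3:=\R^3/(2\pi\Z)^3$, and consider the following equation for $u:[0,\infty)\times\T^3\to\R^3$:
\begin{equation}\label{E}
\partial_tu_t+F(u_t)\cdot\nabla u_t=\Delta u_t+f_t,\qquad t\ge0,
\end{equation}
where the flux $F:\R^3\to\R^3$ is smooth and the force $f:[0,\infty)\times\T^3\to\R^3$ is smooth and bounded. The generalized Burgers equation is the case $F=\nabla H$, and the classical one is $F(v)=v$. For each continuous $u_0$ there is a unique continuous solution which is smooth for $t>0$, and it is smooth up to $t=0$ when $u_0$ is smooth (see \cite{LSU}).

The spatial mean of $u_t$ is not conserved, so we measure the size of a solution by
$$\osc(u_t):=\sup_{x,y\in\T^3}|u_t(x)-u_t(y)|.$$
The maximum principle gives
\begin{equation}\label{TRIV}
\osc(u_t)\le\osc(u_0)+2t\|f\|_\infty.
\end{equation}
We prove that the linear growth in \eqref{TRIV} does occur, for Hamiltonians $H$ in the class of \cite{Bo} and a steady force with a single Fourier mode. The Hessian of $H$ can be taken uniformly as close to the identity as we wish. We also prove that growth is impossible, for arbitrary initial values, when the Grashof number $\|\nabla F\|_\infty\|f\|_\infty$ is below an absolute constant. So one and the same equation has both behaviours, depending on the size of the force. The exactly quadratic Hamiltonian is covered by the second result only, and we do not decide what happens for it under a large force.

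The results are stated in Section 2. Section 3 describes the two mechanisms and collects the lemmas. The bounds are proved in Section 4 and the growth in Section 5.

\section{Main results}

We begin with conditions under which the oscillation stays bounded, and then turn to the solutions which run away.

\begin{defn}
The equation \eqref{E} is called dissipative if there is $R>0$ with the following property: for any $r>0$ there is $T>0$ such that $\osc(u_0)\le r$ implies $\osc(u_t)\le R$ for all $t\ge T$.
\end{defn}

\subsection{Bounded oscillation}

Let $\|\nabla F\|_\infty$ be the Lipschitz constant of $F$. In this part $F$ need not be a gradient.

\begin{thm}\label{T1}
Let $a>0$ and $\|f\|_\infty\le a$.
\begin{enumerate}
\item[$(1)$] There exist absolute constants $c,C>0$ such that if $a\|\nabla F\|_\infty\le c$, then every solution of \eqref{E} satisfies
\begin{equation}\label{BD}
\osc(u_t)\le3\big(\osc(u_0)-at\big)^++Ca,\qquad t\ge0.
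\end{equation}
\item[$(2)$] If $\nabla F(v)\to0$ as $|v|\to\infty$, then \eqref{BD} holds without any restriction on $a$, with a constant $C$ depending on $F$ and $a$.
\end{enumerate}
In both cases \eqref{E} is dissipative.
\end{thm}

As an application we construct stationary measures for the classical equation with random kicks. Let $S_T$ be the solution map at time $T$ for $F(v)=v$ and $f=0$. Let $P$ subtract the spatial mean, and let $\mathbb V:=P\,C(\T^3;\R^3)$. Given i.i.d.\ random variables $(\zeta_n)_{n\ge1}$ in $C(\T^3;\R^3)$, consider the Markov chain
\begin{equation}\label{KICK}
v_{n+1}=P(S_Tv_n+\zeta_{n+1}),\qquad n\ge0,
\end{equation}
on $\mathbb V$. When the law of $\zeta_1$ is translation invariant, this is the kicked Burgers flow seen from the frame which moves with its mean velocity.

\begin{cor}\label{C1}
Let $c$ be as in Theorem \ref{T1}. If $T\ge8$ and $\E\|\zeta_1\|_\infty<cT/2$, then \eqref{KICK} has an invariant probability measure.
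\end{cor}

\subsection{Runaway solutions}

In this part we take
\begin{equation}\label{FK}
F(v)=\big(k(v_1),k(v_2),k(v_3)\big),
\end{equation}
which is a gradient, and make the following assumption.

\begin{enumerate}
\item[$(H_k)$] $k:\R\to\R$ is smooth and odd, and it is either concave or convex on $[0,\infty)$. The function $\omega(s):=|k(2s)-2k(s)|$ satisfies
$$\int_{s_0}^\infty\frac{\d s}{s\,\omega(s)}<\infty\quad\text{for some }s_0>0.$$
\end{enumerate}

Let $\varsigma=1$ in the concave case and $\varsigma=-1$ in the convex case. For $A>0$ we use the steady divergence free force
\begin{equation}\label{FF}
\begin{split}
&f(x)=A\,\varphi\big(\varsigma(x_1+x_2+x_3)\big),\\
&\varphi(r):=\Big(\sin\big(r+\tfrac{2\pi}3\big),\ \sin r,\ \sin\big(r-\tfrac{2\pi}3\big)\Big).
\end{split}
\end{equation}

\begin{thm}\label{T2}
Assume $(H_k)$, and let $F,f$ be given by \eqref{FK} and \eqref{FF}.
\begin{enumerate}
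\item[$(1)$] There exists $A_0>0$ such that for any $A\ge A_0$, the solution of \eqref{E} with $u_0=0$ is divergence free, has zero mean, and satisfies
\begin{equation}\label{GR}
\osc(u_t)\ge\frac{At}4,\qquad\inf_{x\in\T^3}|u_t(x)|\ge\frac{At}9,\qquad t\ge0.
\end{equation}
\item[$(2)$] If moreover $k'(s)\to\infty$ as $s\to\infty$, then for every $A>0$ there is a smooth $u_0$ whose solution has the same properties.
\end{enumerate}
In both cases \eqref{E} is not dissipative.
\end{thm}

\paragraph{Remark 2.1.}
\begin{enumerate}
\item[(a)] If $\Delta$ is replaced by $\nu\Delta$, a change of time replaces $(F,f)$ by $(F/\nu,f/\nu)$. The condition in Theorem \ref{T1}(1) then reads $a\|\nabla F\|_\infty\le c\nu^2$.
\item[(b)] Theorem \ref{T2} extends to $\T^d$ for every $d\ge3$, by adding zero components. The proof of Theorem \ref{T1} uses the exponent $3/2$ of the heat kernel in a critical way, and it does not apply when $d\ge4$.
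\item[(c)] For $k(s)=s$ we have $\omega=0$, so $(H_k)$ fails. Whether the classical equation on $\T^3$ is dissipative for large forces is left open. By the example below, a proof of dissipativity for that case cannot be stable under small Lipschitz perturbations of the flux.
\end{enumerate}

The following example shows how the two theorems fit together.

\paragraph{Example 2.1.} For $\varepsilon>0$ and $p\in(1,\infty)\setminus\{2\}$, let $F=\nabla H$ with
$$H(v)=\frac{|v|^2}2+\frac\varepsilon p\sum_{j=1}^3(1+v_j^2)^{p/2}.$$
This Hamiltonian is smooth and strongly convex, and for $p<3$ it satisfies the growth conditions of \cite{Bo}.
\begin{enumerate}
\item[(a)] If $p<2$, then $I\le\nabla^2H\le(1+\varepsilon)I$. The equation is dissipative whenever $\|f\|_\infty\le c/(1+\varepsilon)$. It is not dissipative for the force \eqref{FF} with large $A$.
\item[(b)] If $p>2$, the equation with the force \eqref{FF} is not dissipative for any $A>0$.
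\item[(c)] For the isotropic Hamiltonian $(1+|v|^2)^{p/2}$ with $1<p<2$, the equation is dissipative for every bounded force.
\end{enumerate}

\begin{proof}
In (a) and (b), $F$ has the form \eqref{FK} with $k(s)=s+\varepsilon s(1+s^2)^{(p-2)/2}$. We compute
\begin{align*}
k'(s)&=1+\varepsilon(1+s^2)^{\frac{p-4}2}\big(1+(p-1)s^2\big),\\
k''(s)&=\varepsilon(p-2)s(1+s^2)^{\frac{p-6}2}\big(3+(p-1)s^2\big).
\end{align*}
Moreover $\omega(s)/s^{p-1}\to\varepsilon|2^{p-1}-2|>0$ as $s\to\infty$. So $(H_k)$ holds. For $p<2$ we have $1<k'\le k'(0)=1+\varepsilon$, and for $p>2$ we have $k'(s)\to\infty$. Hence (a) and (b) follow from Theorems \ref{T1}(1) and \ref{T2}. In (c) the Hessian tends to zero at infinity, so Theorem \ref{T1}(2) applies.
\end{proof}

\section{Some lemmas}

Let us first describe the two mechanisms. Along the backward stochastic characteristics, the velocity is a martingale up to the contribution of the force. So the convex hull of the range of $u_t$ can only expand at the rate $\|f\|_\infty$. This is the invariant region property of \cite{We}, and we study how fast the hull shrinks, in the spirit of \cite{Ca}.

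If the hull shrinks slowly in a direction $\theta$, then a characteristic which starts with extreme velocity in this direction keeps its velocity in a thin cap of the hull. If this cap is also narrow, the characteristic is close to a Brownian motion with constant drift, so $u_t$ takes values in the cap on a large part of the torus. If the caps are wide for many directions, then there are many essentially disjoint caps, and their preimages again fill a large volume. For small Grashof number, two opposite sides of the hull would then each occupy more than half of the torus. This proves Theorem \ref{T1}.

For Theorem \ref{T2} we use the fact that the drift $F(u)$ is not a martingale. The solution organizes itself into three streams. The fluid which leaks from one stream into another creates a drift opposing further leakage. A barrier which blows up at finite distance, as in the work of Keller \cite{Ke} and Osserman \cite{Os}, shows that the resulting loss of speed is bounded independently of the speed. A large enough force overcomes this loss.

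\medskip

In the next three lemmas, $u$ is a solution of \eqref{E} and $\|f\|_\infty\le a$. Let $B$ be the closed unit ball of $\R^3$, let $|D|$ be the Lebesgue measure of a set $D$, and let $\mu$ be the normalized volume measure on $\T^3$. Let $K_t$ be the convex hull of $u_t(\T^3)$, and put
$$h_t(\theta):=\max_{v\in K_t}\theta\cdot v,\qquad g_\theta(t):=at-h_t(\theta),\qquad\theta\in B.$$

Let $W$ be a three-dimensional Brownian motion with natural filtration $(\F_s)$. For $t,\tau>0$ and $x\in\R^3$, consider
\begin{equation}\label{SDE}
\d X_s=-F\big(u_{t+\tau-s}(X_s)\big)\d s+\sqrt2\,\d W_s,\qquad X_0=x,\quad s\in[0,\tau].
\end{equation}
The representation of $u$ by this SDE is known, see \cite{CI} for the classical flux and \cite{Wa} for general $F$. We need it in the following form.

\begin{lem}\label{L1}
The process $\xi_s:=\E[u_t(X_\tau)\,|\,\F_s]$ is a continuous martingale with values in $K_t$, and
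\begin{equation}\label{MG}
|u_{t+\tau-s}(X_s)-\xi_s|\le a\tau,\qquad s\in[0,\tau].
\end{equation}
Consequently, $g_\theta$ is nondecreasing for every $\theta\in B$.
\end{lem}

\begin{proof}
The martingale $\xi$ is continuous because the filtration is Brownian, and it stays in $K_t$ by convexity. By It\^o's formula and \eqref{E}, the process
$$u_{t+\tau-s}(X_s)+\int_0^sf_{t+\tau-r}(X_r)\,\d r$$
is a martingale. Hence
$$u_{t+\tau-s}(X_s)=\xi_s+\E\bigg[\int_s^\tau f_{t+\tau-r}(X_r)\,\d r\,\bigg|\,\F_s\bigg],$$
which gives \eqref{MG}. Taking $s=0$ we obtain $h_{t+\tau}(\theta)\le h_t(\theta)+a\tau$. This extends to $t=0$ by continuity.
\end{proof}

For $\delta\ge a$, we define the compact set of directions in which the hull shrinks slowly after time $t$:
$$G_t(\delta):=\big\{\theta\in B:\ g_\theta(t+\tau)-g_\theta(t)\le\delta\tau\ \text{ for all }\tau\in(0,1]\big\}.$$
For fixed $t>0$ and $\eta\ge0$, the cap of depth $\eta$ and its preimage are
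$$C_\theta(\eta):=\{v\in K_t:\ h_t(\theta)-\theta\cdot v\le\eta\},\qquad E_\theta(\eta):=u_t^{-1}\big(C_\theta(\eta)\big).$$
Let $q_\tau$ be the $\mu$-density of $\sqrt2W_\tau$ modulo $(2\pi\Z)^3$. We fix an absolute constant $c_0\ge1$ such that
\begin{equation}\label{HK}
q_\tau\le c_0\tau^{-3/2}\ \text{ for }\tau\in(0,1],\qquad q_1\ge1/c_0.
\end{equation}

\begin{lem}\label{L2}
Let $t>0$, $N\ge4$, $\tau\in(0,1]$ and $\theta\in G_t(\delta)$. Assume that
$$|F(v)-F(v')|\le\frac1{N\sqrt\tau}$$
whenever $v$ and $v'$ lie within distance $a\tau$ of $C_\theta(N\delta\tau)$. Then
$$\mu\big(E_\theta(N\delta\tau)\big)\ge\frac{\tau^{3/2}}{2c_0}.$$
If $\tau=1$, we also have $\mu(E_\theta(N\delta))\ge1-2c_0/N$.
\end{lem}

\begin{proof}
Write $E=E_\theta(N\delta\tau)$. In \eqref{SDE}, choose $x$ with $\theta\cdot u_{t+\tau}(x)=h_{t+\tau}(\theta)$. By Lemma \ref{L1}, $h_t(\theta)-\theta\cdot\xi_s$ is a nonnegative martingale, and its initial value is at most
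$$h_t(\theta)-h_{t+\tau}(\theta)+a\tau=g_\theta(t+\tau)-g_\theta(t)\le\delta\tau.$$
By Doob's inequality, the event
$$\Omega_0:=\{\xi_s\in C_\theta(N\delta\tau)\text{ for all }s\in[0,\tau]\}$$
has probability at least $1-1/N$.

Fix $v_0\in C_\theta(0)$, and set
$$\gamma_s:=F(v_0)-F\big(u_{t+\tau-s}(X_s)\big),\qquad\tilde\gamma_s:=\gamma_s1_{\{|\gamma_s|\le1/(N\sqrt\tau)\}}.$$
By \eqref{MG} and the assumption, $\gamma=\tilde\gamma$ on $\Omega_0$. So on $\Omega_0$ we have
$$Y:=x-\tau F(v_0)+\int_0^\tau\tilde\gamma_s\,\d s+\sqrt2W_\tau=X_\tau.$$
Since $u_t(X_\tau)=\xi_\tau$, it follows that $\P(Y\in E)\ge1-1/N$, where $Y$ is taken modulo $(2\pi\Z)^3$.

By Girsanov's theorem, there is a probability measure $\Q$ under which $W_s+2^{-1/2}\int_0^s\tilde\gamma_r\d r$ is a Brownian motion. The entropy of $\P$ relative to $\Q$ equals
$$\frac14\,\E\int_0^\tau|\tilde\gamma_s|^2\d s\le\frac1{4N^2}.$$
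Pinsker's inequality therefore yields
$$\int_Eq_\tau\big(y-x+\tau F(v_0)\big)\mu(\d y)=\Q(Y\in E)\ge1-\frac2N\ge\frac12.$$
The upper bound in \eqref{HK} gives the first assertion. The lower bound, applied to the complement of $E$, gives the second.
\end{proof}

The next lemma removes the assumption that the caps are narrow.

\begin{lem}\label{L3}
There is an absolute constant $c_1>0$ with the following property. Let $t>0$, $N\ge4$ and $L>0$, and let $D\subset G_t(\delta)$ be compact with $|D|\ge2^{-10}|B|$. Assume that $F$ is $L$-Lipschitz on the set of points within distance $a$ of $\bigcup_{\theta\in D}C_\theta(N\delta)$. Then the closed set $U:=\bigcup_{\theta\in D}E_\theta(N\delta)$ satisfies
$$\mu(U)\ge\min\Big\{1-\frac{2c_0}N,\ \frac{c_1}{N^2L\delta}\Big\}.$$
\end{lem}

\begin{proof}
(a) Let $\tau_0:=\min\{1,(4NL\delta)^{-2/3}\}$. We call $\tau\in(0,\tau_0]$ admissible for $\theta\in D$ if
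$$\diam C_\theta(N\delta\tau)\le\frac1{2NL\sqrt\tau}.$$
For $\tau\le\tau_0$ we have $2La\tau\le2L\delta\tau\le1/(2N\sqrt\tau)$. So Lemma \ref{L2} applies to every admissible $\tau$.

Since $K_t$ is bounded, all small $\tau$ are admissible. Let $\tau(\theta)$ be the largest admissible number of the form $4^{-n}\tau_0$, $n\ge0$. If $\tau(\theta)=\tau_0$ for some $\theta\in D$, then Lemma \ref{L2} gives $\mu(U)\ge1-2c_0/N$ when $\tau_0=1$, and $\mu(U)\ge1/(8c_0NL\delta)$ when $\tau_0<1$. We may therefore assume that $\tau(\theta)<\tau_0$ for all $\theta\in D$.

(b) For $\theta\in D$ put
$$\eta(\theta):=N\delta\tau(\theta),\qquad\kappa(\theta):=\frac1{16NL\sqrt{\tau(\theta)}},$$
$$r(\theta):=\frac{5\eta(\theta)}{\kappa(\theta)}=80N^2L\delta\,\tau(\theta)^{3/2}.$$
As $4\tau(\theta)$ is not admissible, $\diam C_\theta(4\eta(\theta))>4\kappa(\theta)$. Hence $D=D_1\cup D_2\cup D_3$, where $D_i$ consists of those $\theta$ for which
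\begin{equation}\label{WD}
v'_i-v''_i\ge2\kappa(\theta)\quad\text{for some }v',v''\in C_\theta(4\eta(\theta)).
\end{equation}
The diameter and the coordinate widths of a cap of fixed depth are upper semicontinuous in $\theta$, so each $D_i$ is a Borel set. By Fubini's theorem, for some $i$ there is a line $\{\theta_0+se_i:s\in\R\}$ such that
$$S:=\{s:\theta_0+se_i\in D_i\}\quad\text{has length}\quad|S|\ge\frac{|D|}{3\pi}.$$

By Vitali's covering lemma we can choose countably many $s_j\in S$ as follows. Write $\theta_j=\theta_0+s_je_i$, and let $\tau_j,\eta_j,\kappa_j,r_j$ be the values of $\tau,\eta,\kappa,r$ at $\theta_j$. Then the intervals $[s_j-r_j,s_j+r_j]$ are disjoint, and $10\sum_jr_j\ge|S|$.

(c) We claim that every $v\in K_t$ belongs to at most two of the caps $C_{\theta_j}(\eta_j)$. Let $v\in C_{\theta_j}(\eta_j)$, and take $v',v''$ as in \eqref{WD} for $\theta_j$. Then $v'_i-v_i\ge\kappa_j$ or $v_i-v''_i\ge\kappa_j$.

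In the first case, suppose that also $v\in C_{\theta_l}(\eta_l)$ with $s_l>s_j$. Then
\begin{align*}
\eta_l&\ge h_t(\theta_l)-\theta_l\cdot v\ge\theta_l\cdot(v'-v)\\
&=\theta_j\cdot(v'-v)+(s_l-s_j)(v'_i-v_i)\ge-4\eta_j+(s_l-s_j)\kappa_j.
\end{align*}
If $\tau_l\le\tau_j$, then $\eta_l\le\eta_j$ and we get $s_l-s_j\le r_j$. If $\tau_l>\tau_j$, then $\eta_j<\eta_l$ and $\kappa_j>\kappa_l$, and we get $s_l-s_j\le r_l$. Both contradict the disjointness of the intervals. So $v$ lies in no cap with $s_l>s_j$.

In the second case, the same argument with $v''$ shows that $v$ lies in no cap with $s_l<s_j$. If $v$ belonged to three caps, the middle one would contradict these conclusions. This proves the claim.

By the claim and Lemma \ref{L2},
$$2\mu(U)\ge\sum_j\mu\big(E_{\theta_j}(\eta_j)\big)\ge\frac1{2c_0}\sum_j\tau_j^{3/2}=\frac{\sum_jr_j}{160c_0N^2L\delta}\ge\frac{|S|}{1600c_0N^2L\delta}.$$
Since $|S|\ge2^{-10}|B|/(3\pi)$, the lemma follows.
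\end{proof}

Finally, we construct the barriers for Theorem \ref{T2}. For $\sigma>0$, let
\begin{equation}\label{PAR}
z_0:=\frac1{72},\qquad\lambda:=\frac{\sigma z_0}{12},\qquad s_1:=\frac{3\lambda z_0}2=\frac{\sigma z_0^2}8.
\end{equation}

\begin{lem}\label{L4}
Let $\varpi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, and assume that
\begin{equation}\label{KO}
\varpi(s_1/3)\ge10^5,\qquad\int_{s_1}^\infty\frac{\d s}{s\,\varpi(s)}\le\frac1{20}.
\end{equation}
Then there exist piecewise $C^2$ functions $\Psi_\ell\in C^1([0,1])$, $\ell\ge2s_1$, which are nondecreasing in $\ell$ and have the following properties.
\begin{enumerate}
\item[$(1)$] $\Psi_\ell(0)=s_1/3$, $\Psi_\ell(z_0)=s_1$, $\Psi_\ell'\ge\lambda$, and $\Psi_\ell\ge25\ell$ on $[\frac34,1]$.
\item[$(2)$] With $\Psi_\ell''$ denoting the right second derivative,
$$1_{\{\Psi_\ell<\ell\}}\,\varpi(\Psi_\ell)\Psi_\ell'-\Psi_\ell''\ge\sigma\quad\text{on }[0,1).$$
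\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma(s):=\lambda+\frac12\int_{s_1}^s\varpi(r)\d r$ for $s\ge s_1$. Define $\Psi(z):=s_1/3+\lambda z$ on $[0,z_0]$, so that $\Psi(z_0)=s_1$. For $z\ge z_0$, let $\Psi$ solve $\Psi'=\Gamma(\Psi)$.

We have $\Gamma\ge\lambda$, and $\Gamma(s)\ge\frac s4\varpi(s/2)$ for $s\ge2s_1$. So $\Psi$ tends to infinity at the point
$$z_0+\int_{s_1}^\infty\frac{\d s}{\Gamma(s)}\le z_0+\frac{s_1}\lambda+4\int_{s_1}^\infty\frac{\d s}{s\,\varpi(s)}\le\frac1{72}+\frac1{48}+\frac15<\frac14.$$
For $\ell\ge2s_1$, let $z_\ell\in(z_0,\frac14)$ be defined by $\Psi(z_\ell)=\ell$, and put
$$\Psi_\ell(z):=\begin{cases}\Psi(z),&z\in[0,z_\ell],\\[2pt]
\ell+\Gamma(\ell)(z-z_\ell)-\frac\sigma2(z-z_\ell)^2,&z\in[z_\ell,1].\end{cases}$$

By \eqref{KO} we have $\Gamma(\ell)\ge\lambda+25000\,\ell$, while $\sigma=8s_1/z_0^2\le20736\,\ell$. Hence $\Psi_\ell'\ge\lambda+100\ell$ on $[z_\ell,1]$, and (1) follows.

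On $[0,z_\ell)$ we have $\Psi_\ell<\ell$ and $\Psi_\ell''\le\frac12\varpi(\Psi_\ell)\Psi_\ell'$. So the left side of (2) is at least $\frac12\cdot10^5\lambda\ge864\lambda=\sigma$. On $[z_\ell,1)$ it equals $\sigma$. This proves (2).

If $\ell'>\ell$, then $\Psi_{\ell'}=\Psi_\ell$ on $[0,z_\ell]$ and $\Psi_{\ell'}''\ge-\sigma=\Psi_\ell''$ on $[z_\ell,1)$. Therefore $\Psi_{\ell'}\ge\Psi_\ell$.
\end{proof}

\section{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}

For $v\in C(\T^3;\R^3)$ we use the following multiple of the mean width of its range:
$$\M(v):=\frac1{|B|}\int_B\max_{x\in\T^3}\theta\cdot v(x)\,\d\theta.$$
It does not change when a constant is added to $v$, and $\M(v+\zeta)\le\M(v)+\|\zeta\|_\infty$. Pairing $\theta$ with $-\theta$ and using $|B|^{-1}\int_B|\theta_1|\d\theta=\frac38$, we obtain
\begin{equation}\label{MW}
\frac16\,\osc(v)\le\M(v)\le\frac12\,\osc(v).
\end{equation}
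By Lemma \ref{L1},
\begin{equation}\label{MI}
\M(u_{t+\tau})\le\M(u_t)+a\tau,\qquad t,\tau\ge0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
We shall find a constant $R_*$ such that every solution satisfies
\begin{equation}\label{STEP}
\M(u_2)\le\max\{\M(u_0)-2a,\ R_*\}.
\end{equation}
In case (1), $R_*$ will be an absolute multiple of $a$. In case (2), it will depend only on $F$ and $a$. Assume that $\M(u_2)>\M(u_0)-2a$, and let $\delta:=2^{14}a$.

(a) By assumption,
$$\frac1{|B|}\int_B\big(g_\theta(2)-g_\theta(0)\big)\d\theta=2a+\M(u_0)-\M(u_2)<4a.$$
Since $g_\theta$ is continuous and nondecreasing, the Hardy-Littlewood maximal inequality for the measure $\d g_\theta$ on $[0,2]$ gives
$$\big|\{t\in(0,1):\theta\notin G_t(\delta)\}\big|\le\frac3\delta\big(g_\theta(2)-g_\theta(0)\big).$$
Integrating in $\theta$, we find $t\in(0,1)$ with
$$|B\setminus G_t(\delta)|\le\frac{12a}\delta|B|\le2^{-10}|B|.$$
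We fix this $t$ and write $R:=\osc(u_t)=\diam K_t$. By \eqref{MW} and \eqref{MI}, $\M(u_2)\le R/2+2a$. So it suffices to bound $R$.

Choose $v^\pm\in K_t$ and a unit vector $e$ with $v^+-v^-=Re$. The compact sets
$$D_\pm:=\big\{\theta\in G_t(\delta):\ |\theta\mp e/2|\le1/8\big\}$$
satisfy $|D_\pm|\ge(2^{-9}-2^{-10})|B|=2^{-10}|B|$. For $N\ge4$, let
$$U_\pm(N):=\bigcup_{\theta\in D_\pm}E_\theta(N\delta).$$
If $\theta\in D_\pm$ and $v\in C_\theta(N\delta)$, then
$$\pm\frac12\,e\cdot(v^\pm-v)\le\theta\cdot(v^\pm-v)+\frac R8\le N\delta+\frac R8.$$
So, if $R\ge16N\delta$, these caps are contained in the half-spaces
$$\Pi_\pm:=\Big\{v:\ \pm e\cdot(v^\pm-v)\le\frac{3R}8\Big\},$$
which are at distance $R/4$ from each other. In particular,
\begin{equation}\label{DJ}
R\ge16N\delta\quad\text{implies}\quad\mu(U_+(N))+\mu(U_-(N))\le1.
\end{equation}

(b) Let $N_0:=6c_0$ and $c:=2^{-14}c_1/N_0^2$. In case (1), $F$ is Lipschitz with constant $L=c/a$, and $c_1/(N_0^2L\delta)=1$. Lemma \ref{L3} gives $\mu(U_\pm(N_0))\ge2/3$. By \eqref{DJ} we conclude that $R<16N_0\delta$. Thus \eqref{STEP} holds with $R_*=8N_0\delta+2a$.

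(c) In case (2), $F$ is Lipschitz with the constant $L_0:=1+\|\nabla F\|_\infty<\infty$. By Lemma \ref{L3}, for every $N\ge N_0$,
$$\mu(U_\pm(N))\ge\mu(U_\pm(N_0))\ge m:=\min\Big\{\frac23,\ \frac{c_1}{N_0^2L_0\delta}\Big\}.$$
Fix $N\ge N_0$ with $2c_0/N<m$. Then fix $R_1\ge16N\delta$ such that
$$\sup_{|v|\ge R_1/8-a}|\nabla F(v)|\le L:=\frac{c_1}{N^2\delta}.$$
These numbers depend only on $F$ and $a$.

Suppose that $R\ge R_1$. One of the half-spaces $\Pi_\pm$ is at distance at least $R/8$ from the origin. Its $a$-neighbourhood is convex, so $F$ is $L$-Lipschitz there. By Lemma \ref{L3}, the corresponding set $U_\pm(N)$ has measure at least $1-2c_0/N>1-m$. The other one has measure at least $m$, which contradicts \eqref{DJ}. Hence $R<R_1$, and \eqref{STEP} holds with $R_*=R_1/2+2a$.

(d) The estimate \eqref{STEP} applies to all time shifts of the solution. So $\M(u_{2n})\le\max\{\M(u_0)-2an,R_*\}$ for $n\ge0$. Together with \eqref{MI}, this yields
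\begin{equation}\label{FIN}
\M(u_t)\le\max\{\M(u_0)-at+4a,\ R_*+2a\},\qquad t\ge0.
\end{equation}
Now \eqref{BD} follows from \eqref{MW}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We apply \eqref{FIN} with $f=0$ and $a=c$. Since $T\ge8$, there is an absolute constant $R_2$ such that
$$\M(S_Tv)\le\max\{\M(v)-cT/2,\ R_2\}.$$
Start the chain at $v_0=0$, and let $Y_n:=(\M(v_n)-cT/2-R_2)^+$. Then $Y_0=0$ and
$$Y_{n+1}\le\big(Y_n+\|\zeta_{n+1}\|_\infty-cT/2\big)^+.$$
Iterating this inequality, we see that each $Y_n$ is stochastically dominated by
$$\sup_{l\ge0}\sum_{j=1}^l\big(\|\zeta_j\|_\infty-cT/2\big),$$
which is a.s.\ finite by the law of large numbers. As $v_n$ has zero mean, $\|v_n\|_\infty\le\osc(v_n)\le6\M(v_n)$. So the random variables $\|v_n\|_\infty$ are tight.

By parabolic regularity, $S_T$ is continuous on $C(\T^3;\R^3)$ and maps bounded sets to relatively compact sets. The law of $\zeta_1$ is tight as well. Hence the laws of $v_n$ are tight in $\mathbb V$, and the chain is Feller. The Krylov-Bogoliubov theorem provides an invariant probability measure.
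\end{proof}

\section{Proof of Theorem \ref{T2}}

We first reduce \eqref{E} to a system on an interval. Then we choose the initial value, and finally we propagate a lower bound by a continuity argument.

(a) \emph{Reduction.} Let $r=\varsigma(x_1+x_2+x_3)$. If $U$ is a $2\pi$-periodic solution of
\begin{equation}\label{PW}
\partial_tU+\varsigma\Big(\sum_{j=1}^3k(U_j)\Big)\partial_rU=3\,\partial_r^2U+A\varphi(r),
\end{equation}
then $u_t(x)=U(t,r)$ solves \eqref{E}. Consider the orthogonal involutions
$$J_0v:=(-v_3,-v_2,-v_1),\qquad J_1v:=(-v_1,-v_3,-v_2).$$
Both of them change the sign of $\sum_jk(v_j)$. The profile $U=\varphi$ satisfies
\begin{equation}\label{SYM}
U_1+U_2+U_3=0,\qquad U(-r)=J_0U(r),\qquad U\big(\tfrac{2\pi}3-r\big)=J_1U(r).
\end{equation}
Hence \eqref{SYM} is preserved by \eqref{PW}. For the two symmetries this follows from uniqueness. For the first identity it follows because $U_1+U_2+U_3$ solves a homogeneous linear equation.

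We only consider smooth initial values satisfying \eqref{SYM}. The first identity says that $u_t$ is divergence free. The other two give $U(r+\frac{2\pi}3)=(U_3,U_1,U_2)(r)$. So the three components have the same mean, and this mean is zero.

By \eqref{SYM}, $U$ is determined by its restriction to $r\in[0,\frac\pi3]$. We set
$$r=\frac{\pi z}3,\qquad t=\frac{\pi^2\tau}{27},\qquad\sigma:=\frac{\pi^2A}{27},$$
so that $\sigma\tau=At$, and we write $U=(\alpha,\beta,-\alpha-\beta)$ as a function of $(\tau,z)\in[0,\infty)\times[0,1]$. Let
$$b(\alpha,\beta):=\frac{\pi\varsigma}9\big(k(\alpha)+k(\beta)-k(\alpha+\beta)\big),\qquad\LL:=\partial_\tau+b(\alpha,\beta)\partial_z-\partial_z^2.$$
For a given solution we regard $\LL$ as a linear operator with a smooth coefficient. With
$$y:=\alpha+2\beta,\qquad w:=\alpha+\frac\beta2=y-\frac{3\beta}2,$$
the equation \eqref{PW} gives
\begin{equation}\label{SYS}
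\begin{aligned}
&\LL\alpha=\sigma\sin\big(\tfrac\pi3-r\big)\ge0,&&\LL\beta=\sigma\sin r\in[0,\sigma),\\
&\LL y=\sqrt3\,\sigma\sin\big(r+\tfrac\pi6\big)\ge\tfrac{\sqrt3}2\sigma,\qquad&&\LL w=\tfrac{\sqrt3}2\sigma\cos r.
\end{aligned}
\end{equation}
Evaluating \eqref{SYM} and its derivative at $r=0$ and $r=\frac\pi3$, we obtain
\begin{equation}\label{BC}
\beta=\partial_zw=0\ \text{ at }z=0,\qquad\alpha=\partial_zy=0\ \text{ at }z=1.
\end{equation}

On $[0,\infty)^2$, the function $b$ is symmetric and vanishes on the axes. By $(H_k)$,
$$\partial_\alpha b=\frac{\pi\varsigma}9\big(k'(\alpha)-k'(\alpha+\beta)\big)\ge0.$$
So on this quadrant $b$ is nonnegative and nondecreasing in each variable, and $b(s,s)=\frac\pi9\omega(s)$. In particular $\omega$ is nondecreasing, and $(H_k)$ implies $\omega(s)\to\infty$ as $s\to\infty$.

(b) \emph{Choice of the data.} Let $z_0,\lambda,s_1$ be as in \eqref{PAR}. For $\rho\ge2s_1$ put
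$$\varpi(s):=b(s\vee\rho,s)\ge\frac\pi9\,\omega(s).$$
This function is continuous and nondecreasing.

In case (1) we take $\rho=2s_1$, $R_0=0$ and $U(0,\cdot)=0$. Since $s_1$ is a fixed multiple of $A$, the assumption $(H_k)$ gives $A_0$ such that \eqref{KO} holds for all $A\ge A_0$.

In case (2) the function $k$ is convex. So for fixed $s>0$ and $\rho\ge s$,
$$\varpi(s)\ge\frac\pi9\big(k'(\rho)s-k(s)\big)\to\infty\quad\text{as }\rho\to\infty.$$
Hence $\varpi(s_1/3)\ge10^5$ for large $\rho$. For such $\rho$ we have $\varpi\ge\max\{10^5,\frac\pi9\omega\}$ on $[s_1,\infty)$. By dominated convergence, we can fix $\rho\ge2s_1$ such that \eqref{KO} holds. Let $R_0:=3\rho$. We choose a smooth function $\beta(0,\cdot)$ with values in $[0,R_0]$, which vanishes on $[0,\frac34]$ and equals $R_0$ near $z=1$, and we set $\alpha(0,\cdot):=2R_0-2\beta(0,\cdot)$. Near $z=0$ and $z=1$ this profile is constant and is fixed by $J_0$ and $J_1$ respectively. So it extends to a smooth $2\pi$-periodic function satisfying \eqref{SYM}.

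In both cases, let $\Psi_\ell$ be given by Lemma \ref{L4}, and define
$$R(\tau):=R_0+\frac{\sigma\tau}4.$$
At $\tau=0$ we have $y=2R_0$ on $[0,1]$ and $w=2R_0$ on $[0,z_0]$, and all components of $U$ are bounded by $2R_0$ on the whole circle. The maximum principle for the second component of \eqref{PW} therefore gives
\begin{equation}\label{UP}
\beta(\tau,z)\le2R_0+\sigma\tau\le4R(\tau).
\end{equation}

We claim that
\begin{equation}\label{CL}
\alpha(\tau,0)>R(\tau)\quad\text{for all }\tau>0.
\end{equation}
This holds for small $\tau>0$. Indeed, in case (1) we have $\partial_\tau\alpha(0,0)=\frac{\sqrt3}2\sigma>\frac\sigma4$, and in case (2) we have $\alpha(0,0)=2R_0>R_0$. Suppose that \eqref{CL} fails, and let $\tau^*>0$ be the first positive time with $\alpha(\tau^*,0)=R(\tau^*)$. In steps (c)--(e) all times are restricted to $[0,\tau^*]$.

(c) \emph{Signs.} By \eqref{SYS} and \eqref{BC}, the function $y-R$ satisfies $\LL(y-R)\ge0$ and the Neumann condition at $z=1$. It is nonnegative at $\tau=0$, and also at $z=0$, where $y=\alpha$. By the maximum principle,
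\begin{equation}\label{YL}
y(\tau,z)\ge R(\tau),\qquad z\in[0,1].
\end{equation}
The boundary values of $\alpha$ are $y(\tau,0)$ and $0$, and those of $\beta$ are $0$ and $y(\tau,1)/2$. All of them are nonnegative, and so are the initial values. Using \eqref{SYS} again we obtain $\alpha,\beta\ge0$. Consequently $b(\alpha,\beta)\ge0$.

(d) \emph{The barrier.} We prove that
\begin{equation}\label{LEAK}
\beta(\tau,z_0)\le s_1.
\end{equation}
For $n\ge0$, define $\tau_n\ge0$ by $R(\tau_n)=3\cdot2^n\rho$. We first check that
\begin{equation}\label{START}
\beta(\tau,\cdot)<\Psi_\rho\quad\text{on }[0,1]\text{ for }\tau\le\tau_0.
\end{equation}
In case (2) we have $\tau_0=0$, and \eqref{START} follows from the choice of $\beta(0,\cdot)$ and Lemma \ref{L4}(1).

In case (1) we have $\tau_0=12\rho/\sigma=3z_0^2$. Since $b\ge0$,
$$\LL(2\sigma\tau z)\ge2\sigma z\ge\sigma\sin r=\LL\beta.$$
By \eqref{BC} and \eqref{UP}, $\beta\le2\sigma\tau z$ on the parabolic boundary, and hence everywhere. As $2\sigma\tau_0=\lambda$, we get $\beta\le\lambda z<\Psi_\rho$ for $\tau\le\tau_0$. So \eqref{START} holds in this case too.

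Next, let $\ell=2^n\rho$ and assume that $\beta(\tau_n,\cdot)<\Psi_\ell$ on $[0,1]$. We show that this strict inequality persists for $\tau\in[\tau_n,\tau_{n+1}]$, where $3\ell\le R(\tau)\le6\ell$. Otherwise there is a first time $\tau$ at which $\beta(\tau,z)=\Psi_\ell(z)$ for some $z$. We have $z\ne0$ by \eqref{BC}. We also have $z\ne1$, because \eqref{UP} gives $\beta\le24\ell<\Psi_\ell(1)$. So at the point $(\tau,z)$,
$$\partial_\tau\beta\ge0,\qquad\partial_z\beta=\Psi_\ell'>0,\qquad\partial_z^2\beta\le\Psi_\ell''.$$
If $\beta<\ell$ at this point, then \eqref{YL} gives $\alpha=y-2\beta\ge\ell\ge\beta\vee\rho$, and hence $b(\alpha,\beta)\ge\varpi(\beta)$. In any case $b(\alpha,\beta)\ge0$. By Lemma \ref{L4}(2),
$$\LL\beta\ge1_{\{\Psi_\ell<\ell\}}\,\varpi(\Psi_\ell)\Psi_\ell'-\Psi_\ell''\ge\sigma.$$
This contradicts \eqref{SYS}.

Since $\Psi_\ell\le\Psi_{2\ell}$, induction starting from \eqref{START} shows that $\beta<\Psi_{2^n\rho}$ for $\tau\in[\tau_n,\tau_{n+1}]$ and all $n\ge0$. As $\Psi_\ell(z_0)=s_1$ for every $\ell$, we obtain \eqref{LEAK}.

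(e) \emph{The force overcomes the loss.} Let
$$\epsilon:=\min\Big\{\frac\sigma{20},\ \frac{\sigma z_0^2}{16\tau^*}\Big\},\qquad\underline w(\tau,z):=R(\tau)+\epsilon\tau-\frac{\sigma z^2}4.$$
We compare $w$ with $\underline w$ on $[0,\tau^*]\times[0,z_0]$. Since $b\ge0$,
$$\LL\underline w=\frac\sigma4+\epsilon-\frac{\sigma z}2\,b+\frac\sigma2\le\frac{4\sigma}5\le\frac{\sqrt3}2\sigma\cos r=\LL w.$$
Both functions satisfy the Neumann condition at $z=0$, and $w\ge\underline w$ at $\tau=0$. At $z=z_0$, by \eqref{YL}, \eqref{LEAK} and \eqref{PAR},
$$w=y-\frac{3\beta}2\ge R(\tau)-\frac{3\sigma z_0^2}{16}\ge\underline w.$$
The maximum principle gives $w\ge\underline w$. Therefore
$$\alpha(\tau^*,0)=w(\tau^*,0)\ge R(\tau^*)+\epsilon\tau^*,$$
which contradicts the definition of $\tau^*$. This proves \eqref{CL}.

(f) \emph{Conclusion.} By \eqref{CL} and \eqref{BC},
$$\osc(u_t)\ge\alpha(\tau,0)-\alpha(\tau,1)\ge\frac{\sigma\tau}4=\frac{At}4.$$
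Moreover, the argument of step (c) now gives \eqref{YL} for all $\tau\ge0$. So for $r\in[0,\frac\pi3]$,
$$|U|\ge\frac{\alpha+2\beta}{\sqrt5}\ge\frac{At}{4\sqrt5}\ge\frac{At}9.$$
Since $J_0$ and $J_1$ are orthogonal, \eqref{SYM} extends this bound to all $r$. Thus \eqref{GR} holds. \qed

\end{document}
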